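\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LQRE}{\mathrm{LQRE}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\unif}{\mathrm{unif}}

\title{Bracketing and Rational Expectations in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive rational expectations in normal-form games from axioms that do not refer to what players expect of one another. Our main axioms say that unrelated games may be solved separately, that predictions survive coin tosses, and that a strictly dominated action is played no more often than an action that dominates it. With regularity conditions, they imply that the uncorrelated solutions are exactly the Nash equilibria, or exactly the logit quantal response equilibria of a fixed precision. One further axiom yields a characterization of correlated equilibrium and of a new logit version of it. We also extend statistic response equilibria to correlated play and to restricted classes of games.
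\end{abstract}

\section{Introduction}

Consider an experimenter who fits a logit quantal response equilibrium (LQRE) to the play of her subjects. Her model makes two claims. The first concerns choice: the log-odds of two actions are proportional to the difference between their expected payoffs. The second concerns knowledge: these payoffs are computed from the true distribution of the opponents' actions. The second claim, rational expectations, is what makes hers an equilibrium model, and it is the harder one to defend. In this paper we derive both claims from axioms that never mention beliefs.

We build on \citet{sstw}, henceforth SSTW. Their central axiom is \emph{bracketing}: when two unrelated games are played at once, solving each on its own is a valid prediction. They pair it with a monotonicity axiom, under which an action that yields a better payoff lottery is played at least as often. This leads to refinements of Nash equilibrium, of LQRE, and of their non-expected-utility relatives, the statistic response equilibria. The lotteries in the monotonicity axiom are generated by the opponents' actual strategies, so rational expectations are part of the hypothesis. Players are also assumed to randomize independently. SSTW ask what replaces their axioms and solution concepts when actions can be correlated, and whether new concepts appear on special classes of games.

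Our first result answers these two questions. We let a player compare lotteries conditional on the action she is about to take. Together with bracketing, this forces a correlated version of statistic response equilibrium, on every class of games that is closed under composition (Theorem~\ref{th:sre}). The main theorem of SSTW is a special case.

In our main result we stop comparing lotteries. We ask only that a strictly dominated action be played no more often than an action that dominates it, which even players who ignore their opponents can achieve. We add a continuity axiom and two axioms about coin tosses, one over games and one over solutions. Every symmetric solution concept with these properties that allows for independent play has as its uncorrelated solutions \emph{exactly} the Nash equilibria, or \emph{exactly} the LQRE with some precision $\lambda$ (Theorem~\ref{th:main}). If correlation is unrestricted among players who do not interact, the whole solution concept is determined. It consists of the distributions $p$ over action profiles such that
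\[
\E\big[u_i(b,a_{-i})-u_i(a,a_{-i})\,\big|\,a_i=a\big]\ \le\ \frac1\lambda\log\frac{p_i(b)}{p_i(a)}
\]
for every player $i$, action $a$ that she plays, and alternative $b$. We call these \emph{logit correlated equilibria}. They form a convex set, and for $\lambda=\infty$ they are Aumann's correlated equilibria.

Correlation matters even to an analyst who cares only about independent play. Without the coin toss over solutions, the remaining axioms characterize a larger family of noisy equilibria, in which players rank the opponents' actions correctly but may misjudge the opponents' precision (Theorem~\ref{th:temp}). The possibility of public randomization is what removes this error.

\subsection{Related literature}

Besides SSTW, the closest papers are \citet{bb}, who characterize Nash equilibrium, and \citet{brandl}, who characterizes correlated equilibrium. Neither assumes correct beliefs, and our two coin-toss axioms come from them. Both rely on \emph{consequentialism}, which lets probability be shifted freely between duplicate actions and is therefore violated by logit play. We use bracketing in its place. For $\lambda=\infty$, our theorem reaches Brandl's conclusion from different axioms. For $\lambda<\infty$, it is to our knowledge the first characterization of LQRE that does not presuppose rational expectations.

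Our proofs borrow several ideas. From Brandl we take the use of matching pennies and the plan of the final step: show that all equilibria are solutions, and then average a non-equilibrium solution with an equilibrium to create a dominated action. Decomposing a game into games with unique equilibria is an idea of Brandl and Brandt. The proof of Theorem~\ref{th:sre} follows \citet{mpst} in combining the large-numbers theorem of \citet{an} with a linear extension argument. The use of de Finetti's theorem for Theorem~\ref{th:temp} is adapted from the study of individual choice in \citet{sep}.

There have been other proposals for combining correlated equilibrium \citep{aumann} with quantal response \citep{mp}. In \citet{caz}, players quantally respond to private signals. \citet{zjs} relax the obedience constraints by slacks that are fitted to data. In our concept the slack is the log-ratio of two choice probabilities, and the axioms dictate this form. Misperceived precision appears in the models of \citet{weiz} and \citet{rpc}, and power distortions of beliefs are studied by \citet{cmr}.

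\section{Solution Concepts and Axioms}

There are $n\ge2$ players. A game $G=(A,u)$ consists of a finite set of action profiles $A=\prod_iA_i$ and payoffs $u\colon A\to\R^n$.\footnote{Action names come from a fixed infinite set that is closed under forming pairs.} For $p\in\Delta(A)$, let $p_i$ be the marginal on $A_i$. For $a\in\supp p_i$, let $p(\cdot|a)\in\Delta(A_{-i})$ be the conditional distribution of the opponents' actions. We call $p$ \emph{uncorrelated} if it is the product of its marginals. For $\mu\in\Delta(A_{-i})$, we write $u_i(a,\mu)$ for the payoff lottery that action $a$ yields against $\mu$.

A \emph{solution concept} $S$ assigns to each game a nonempty set $S(G)\subseteq\Delta(A)$, whose elements \emph{solve} $G$. It is \emph{symmetric} if renaming players or actions renames the solutions accordingly. It \emph{permits independence} if every game has an uncorrelated solution; in SSTW, all solutions are uncorrelated. For $\lambda\in(0,\infty)$, $\LQRE_\lambda(G)$ is the set of uncorrelated $p$ with $p_i(a)\propto\exp(\lambda\E[u_i(a,p_{-i})])$ for all $i$. We let $\LQRE_\infty(G)$ be the set of all Nash equilibria.

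In the \emph{composite} $G\otimes H$ of $G=(A,u)$ and $H=(B,v)$, player $i$ chooses from $A_i\times B_i$ and receives the sum of her two payoffs.

\begin{definition}
$S$ \emph{permits bracketing} if $p\in S(G)$ and $q\in S(H)$ imply $p\times q\in S(G\otimes H)$.
\end{definition}

The next two axioms concern coin tosses. In the first, a coin tossed after the players move determines which of two games they have played. In the second, a public coin tossed before they move determines which of two solutions they follow.

\begin{definition}
$S$ is \emph{consistent} if for each $p\in\Delta(A)$ the set $\{u: p\in S(A,u)\}$ is convex. It is \emph{convex} if each $S(G)$ is convex.
\end{definition}

Consistency treats exogenous risk by averaging payoffs. It is silent on the probabilities that a player assigns to the actions of others, and these are what we wish to determine.

Our continuity axiom is the closed graph property, extended to payoffs that tend to $-\infty$. An ever larger fine on an action should amount, in the limit, to a ban.

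\begin{definition}
$S$ is \emph{continuous} if the following holds. Let $B_i\subseteq A_i$ be nonempty, let $u^m\to u$ be payoffs on $A$, and let the fines $\kappa_i^m\colon A_i\to\R$ vanish on $B_i$ and tend to $+\infty$ off $B_i$. If $p^m$ solves the game with payoffs $u_i^m(a)-\kappa_i^m(a_i)$ and $p^m\to p$, then $p$ is supported on $B=\prod_iB_i$ and solves $(B,u|_B)$.
\end{definition}

\begin{definition}
$S$ is \emph{dominance-monotone} if $p_i(b)\ge p_i(a)$ whenever $p\in S(A,u)$ and $u_i(b,c)>u_i(a,c)$ for all $c\in A_{-i}$.
\end{definition}

The hypothesis of this axiom can be checked from the payoff matrix alone. Our last axiom applies only to games without strategic interaction.

\begin{definition}
$S$ \emph{permits free correlation} if, in every game in which each $u_i$ depends only on $a_i$, any distribution with the same marginals as a solution is a solution.
\end{definition}

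\section{Conditional Monotonicity and Correlated Statistic Response Equilibria}\label{sec:sre}

We first keep rational expectations and study correlation alone. A player who is about to play $a$ faces the distribution $p(\cdot|a)$, and so we compare actions against it.

\begin{definition}
$S$ is \emph{conditionally monotone} if $p_i(b)\ge p_i(a)$ whenever $p\in S(A,u)$, $a\in\supp p_i$, and $u_i(b,p(\cdot|a))$ strictly first-order stochastically dominates $u_i(a,p(\cdot|a))$.
\end{definition}

Correlated equilibrium has this property. For uncorrelated solutions it is the distribution-monotonicity axiom of SSTW.

For a finitely supported lottery $X$, let $K_t[X]=\frac1t\log\E[e^{tX}]$. This function of $t$ extends continuously to $[-\infty,\infty]$, and equals the minimum, mean and maximum of $X$ at $-\infty$, $0$ and $\infty$. A \emph{monotone additive statistic} is a map $\Phi=\int K_t\dd\mu(t)$, where $\mu$ is a probability measure on $[-\infty,\infty]$ \citep{mpst}.

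\begin{theorem}\label{th:sre}
Let $S$ be defined on a class of games that is closed under $\otimes$. If $S$ permits bracketing and is conditionally monotone, then for each player $i$ there are a monotone additive statistic $\Phi$ and $\lambda\in[0,\infty]$ such that
\begin{equation}\label{eq:sre}
\lambda\Big(\Phi\big[u_i(b,p(\cdot|a))\big]-\Phi\big[u_i(a,p(\cdot|a))\big]\Big)\le\log\frac{p_i(b)}{p_i(a)}
\end{equation}
for every game, solution $p$, $a\in\supp p_i$ and $b\in A_i$. For $\lambda=\infty$, this means that the difference in parentheses is at most zero. If the class and $S$ are invariant to renaming players, then $\Phi$ and $\lambda$ can be taken common to all players.
\end{theorem}

Suppose that $p$ is uncorrelated. If $\lambda<\infty$, then \eqref{eq:sre} forces full support, and exchanging $a$ and $b$ gives $p_i(a)\propto\exp(\lambda\Phi[u_i(a,p_{-i})])$. If $\lambda=\infty$, then $p_i$ is supported on maximizers of $\Phi$. These are the statistic response equilibria, so Theorem~\ref{th:sre} contains Theorem~2 of SSTW. It also shows that no other form of response can arise on zero-sum, symmetric or potential games, since each of these classes is closed under $\otimes$.

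The proof, in Appendix~\ref{ap:sre}, needs no test games. Each comparison of two actions in a solution yields a payoff gain, viewed as a function of $t$, and a log-ratio of probabilities. Bracketing lets us add such pairs. Monotonicity keeps them out of an open convex cone. The statistic and the precision are the coefficients of a separating hyperplane.

\section{Dominance-Monotonicity and Logit Correlated Equilibrium}

We now turn to the main result. Given $\lambda\in(0,\infty]$, $a\in\supp p_i$ and $b\in A_i$, let
\[
\ell_p(a,b)=\frac1\lambda\log\frac{p_i(b)}{p_i(a)}\quad\text{if }\lambda<\infty,\qquad\qquad \ell_p(a,b)=0\quad\text{if }\lambda=\infty.
\]

\begin{definition}
A distribution $p$ is a \emph{logit correlated equilibrium} of $G=(A,u)$, written $p\in\LCE_\lambda(G)$, if for all $i$, $a\in\supp p_i$ and $b\in A_i$,
\begin{equation}\label{eq:lce}
\E\big[u_i(b,p(\cdot|a))\big]-\E\big[u_i(a,p(\cdot|a))\big]\le\ell_p(a,b).
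\end{equation}
\end{definition}

This is \eqref{eq:sre} with $\Phi=\E$. It says that $p$ is a correlated equilibrium once each action $a$ carries a cost $\frac1\lambda\log p_i(a)$. The same cost is known to turn LQRE into Nash equilibria \citep{hs}.

\begin{proposition}\label{pr:basic}
The set $\LCE_\lambda(G)$ is compact and convex, and its uncorrelated elements are $\LQRE_\lambda(G)$. For $\lambda<\infty$, it contains the outcome of any equilibrium in which players observe private signals and logit respond with precision $\lambda$ to their posteriors.
\end{proposition}

\begin{proof}
Multiply \eqref{eq:lce} by $p_i(a)$. The left side becomes linear in $p$. The right side becomes $p_i(a)\ell_p(a,b)$, taken to be zero if $p_i(a)=0$, which is concave and upper semicontinuous. The claim about uncorrelated elements was shown after Theorem~\ref{th:sre}. Finally, an outcome with signals is a mixture, over the signals of player $i$, of distributions $\sigma\times\mu$ in which $\sigma$ is the logit response to $\mu$. Each of these satisfies the constraints of player $i$ with equality.
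\end{proof}

Logit correlated equilibria can therefore be found by convex programming. They restrict how often a player uses each action, but not how closely her actions track those of others. For example, in a symmetric pure coordination game with two actions, a fair public coin that coordinates the players perfectly is a logit correlated equilibrium for every $\lambda$.

\begin{theorem}\label{th:main}
Let $S$ be symmetric and permit independence. Suppose that $S$ permits bracketing and is consistent, convex, continuous and dominance-monotone. Then there is $\lambda\in(0,\infty]$ such that:
\begin{enumerate}
\item[(i)] in every game $G$, the set of uncorrelated solutions is exactly $\LQRE_\lambda(G)$;
\item[(ii)] if $\lambda=\infty$ or $S$ permits free correlation, then $S=\LCE_\lambda$.
\end{enumerate}
Conversely, every $\LCE_\lambda$ has all of these properties, including free correlation.
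\end{theorem}

No single axiom comes close to correct beliefs. Each of the following solution concepts violates (i) while satisfying all hypotheses but one. The first two adapt examples of \citet{brandl}.
\begin{itemize}
\item All distributions over correlated-rationalizable profiles. Only consistency fails.
\item All distributions whose marginals are logit responses to uniform play. The graph is closed, and only the part of continuity that concerns fines fails.
\item All $p$ with $\sum_cp(a,c)[u_i(b,c)-u_i(a,c)]\le p_i(b)-p_i(a)$ for all $i,a,b$. This is $\LCE_1$ with $\log x$ replaced by $x-1$. Only bracketing fails.
\item The tempered equilibria of \S\ref{sec:temp}, other than LQRE. Only convexity fails.
\end{itemize}

The theorem is proved in Appendices~\ref{ap:beliefs}--\ref{ap:main}. We describe the three steps here.

First, we produce beliefs. The games that a given profile solves form a convex set, and this set avoids the games in which a rarely played action dominates a frequent one. A separating hyperplane is a probability distribution over the opponents' actions. By bracketing, it can be chosen to depend only on the opponents' strategies. So far, it need not equal them.

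Second, we show that these beliefs are correct. When $\lambda<\infty$, we use the fact that a slightly correlated distribution is a mixture of two uncorrelated ones in many ways. If beliefs are distorted, two such decompositions solve two games whose average violates dominance-monotonicity. When $\lambda=\infty$, we show that rare events are believed to be rare, uniformly in the size of the game. In a composite of many copies of a game, atypical empirical frequencies are rare, and so the law of large numbers makes beliefs exact.

Third, we pass to correlated solutions. We attach to each action a signal that is almost always the same, and let payoffs depend on the opponents' signals. This makes any finite collection of profiles into equilibria of a single game, so that convexity applies to them. Continuity then removes the signals.

\section{Tempered Logit Equilibria}\label{sec:temp}

In this section we return to the setting of SSTW, where all solutions are uncorrelated and convexity is unavailable. For a distribution $q$ and $\gamma>0$, let $q^{(\gamma)}$ be the distribution proportional to $q^\gamma$.

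\begin{definition}
Let $\lambda\in(0,\infty)$ and let $\nu$ be an exchangeable probability measure on $(0,\infty)^{n-1}$. An uncorrelated $q$ is a \emph{$(\lambda,\nu)$-tempered equilibrium} if for all $i$,
\[
q_i(a)\propto\exp\big(\lambda\E[u_i(a,\beta_i)]\big),\qquad\text{where}\qquad\beta_i=\int\prod_{j\ne i}q_j^{(\gamma_j)}\dd\nu(\gamma).
\]
\end{definition}

If $q_j$ is a logit response with precision $\lambda$, then $q_j^{(\gamma)}$ is the logit response to the same payoffs with precision $\gamma\lambda$. Players thus behave as if they knew how their opponents value each action, but were unsure, and possibly wrong, about how noisy the opponents are. LQRE is the case $\gamma\equiv1$.

\begin{theorem}\label{th:temp}
Let $S$ be symmetric with only uncorrelated solutions, and suppose that some solution plays a strictly dominated action with positive probability. Then $S$ permits bracketing and is consistent, continuous and dominance-monotone if and only if, for some $\lambda$ and $\nu$, it assigns to each game all of its $(\lambda,\nu)$-tempered equilibria.
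\end{theorem}

The theorem is proved in Appendix~\ref{ap:temp}. It leaves one way in which rational expectations can fail. A point mass $\nu$ gives a two-parameter model in which an experimenter can test for this failure.

\section{Conclusion}

Rational expectations need not be assumed in order to arrive at Nash equilibrium, LQRE or correlated equilibrium. They follow from how predictions in different games fit together, along with a weak form of rationality. Three questions remain.

When $\lambda<\infty$, we use free correlation for both inclusions between $S$ and $\LCE_\lambda$, and we do not know whether $S\subseteq\LCE_\lambda$ holds without it. Theorem~\ref{th:temp} does not cover solution concepts that never play dominated actions. Finally, consistency confines Theorem~\ref{th:main} to expected utility. It would be interesting to weaken it so that the statistics of Theorem~\ref{th:sre} emerge as well.

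\appendix

\section{Proof of Theorem~\ref{th:sre}}\label{ap:sre}

\begin{lemma}\label{lm:sep}
Let $T$ be a compact metric space, and let $\Gamma\subseteq C(T)\times[-\infty,\infty)$ be nonempty and closed under addition. Suppose that $y\ge0$ whenever $(k,y)\in\Gamma$ and $k>0$ everywhere. Then there is a probability measure $\mu$ on $T$ such that either $\int k\dd\mu\le0$ on $\Gamma$, or $\lambda\int k\dd\mu\le y$ on $\Gamma$ for some $\lambda\in[0,\infty)$.
\end{lemma}

\begin{proof}
If a positive combination of elements of an additive semigroup lies in an open cone, then so does an element of the semigroup: make the coefficients rational and clear denominators.

Suppose that some $(k_0,-\infty)$ is in $\Gamma$. Then no $(k,y)\in\Gamma$ has $k>0$, since otherwise $(Nk+k_0,-\infty)$ violates the hypothesis for large $N$. The convex cone generated by the first coordinates therefore misses the open cone of strictly positive functions. The Hahn--Banach and Riesz theorems give the first alternative.

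Otherwise, the convex cone generated by $\Gamma$ misses the open cone $\{k>0,\ y<0\}$. The same theorems give a finite measure $m\ge0$ and a number $\theta\ge0$, not both zero, with $\int k\dd m\le\theta y$ on $\Gamma$. If $\theta=0$, we obtain the first alternative. If $\theta>0$, we obtain the second with $\lambda=m(T)/\theta$, where $\mu$ is arbitrary if $m=0$.
\end{proof}

We use the following theorem of \citet{an}, in the form given as Proposition~3 in SSTW. If $X$ and $Y$ are finitely supported and $K_t[X]>K_t[Y]$ for all $t\in[-\infty,\infty]$, then for all large $N$ the sum of $N$ independent copies of $X$ strictly first-order dominates the corresponding sum for $Y$.

\begin{proof}[Proof of Theorem~\ref{th:sre}]
Fix $i$ and let $T=[-\infty,\infty]$. Let $\Gamma$ consist of the pairs
\[
k(t)=K_t\big[u_i(b,p(\cdot|a))\big]-K_t\big[u_i(a,p(\cdot|a))\big],\qquad y=\log\frac{p_i(b)}{p_i(a)},
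\]
over all games $G$, solutions $p$, $a\in\supp p_i$ and $b\in A_i$. Conditioning $p\times q$ on $(a,a')$ gives $p(\cdot|a)\times q(\cdot|a')$, and $K_t$ is additive for independent sums. By bracketing, $\Gamma$ is closed under addition.

Suppose that $k>0$. In the $N$-fold composite of $G$, with solution $p^N$, the lottery of $(b,\dots,b)$ strictly dominates that of $(a,\dots,a)$ conditional on the latter, once $N$ is large. Conditional monotonicity gives $p_i(b)^N\ge p_i(a)^N$, so $y\ge0$. Lemma~\ref{lm:sep} now yields \eqref{eq:sre}. If players can be renamed, $\Gamma$ does not depend on $i$.
\end{proof}

\section{Precision and Beliefs}\label{ap:beliefs}

From here on, $S$ is symmetric, permits independence and bracketing, and is consistent, continuous and dominance-monotone. We identify a game with its payoff function. Players who are not mentioned in a construction have a single action and zero payoff. The point mass at $x$ is $\delta_x$.

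\begin{lemma}\label{lm:prec}
There is $\lambda\in(0,\infty]$ such that for all $p\in S(A,u)$, $i$, $a\in\supp p_i$ and $b\in A_i$,
\[
\min_{c\in A_{-i}}\big[u_i(b,c)-u_i(a,c)\big]\le\ell_p(a,b).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:sep}, with $T$ a point, to the pairs formed by this minimum and $\log(p_i(b)/p_i(a))$. They are closed under addition by bracketing, and do not depend on $i$ by symmetry. The hypothesis of that lemma is dominance-monotonicity. If $\lambda=0$, all marginals are uniform, which contradicts continuity when an action is fined.
\end{proof}

Fix this $\lambda$. If $\lambda<\infty$, call a distribution \emph{admissible} when all its marginals have full support, and let $w^p$ be the game with payoffs $w^p_i(a)=\frac1\lambda\log p_i(a_i)$. If $\lambda=\infty$, every distribution is admissible and $w^p=0$. In both cases, the payoff difference between $b$ and $a$ in $w^p$ is $\ell_p(a,b)$. By Lemma~\ref{lm:prec}, all solutions are admissible.

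\begin{lemma}\label{lm:anchor}
\begin{enumerate}
\item[(a)] If $\lambda<\infty$ and $u_i$ depends only on $a_i$, then $p_i\propto\exp(\lambda u_i)$ in every solution. Every admissible uncorrelated $q$ solves $w^q$.
\item[(b)] If $\lambda<\infty$ and $S$ permits free correlation, or if $\lambda=\infty$ and $S$ is convex, then every admissible $p$ solves $w^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is Lemma~\ref{lm:prec} applied to $(a,b)$ and $(b,a)$. The second follows because $w^q$ has an uncorrelated solution. This also gives (b) for $\lambda<\infty$. For $\lambda=\infty$, fix $x\in A$ and pay each player $\eta>0$ for playing $x_i$. The only solution is $\delta_x$. Letting $\eta\to0$ shows that $\delta_x$ solves the zero game, and convexity gives the rest.
\end{proof}

For the remainder of this appendix, assume that $\lambda<\infty$ or that $S$ is convex. Let $q_{-i}$ be an admissible uncorrelated profile of the opponents of $i$. Call $\beta\in\Delta(A_{-i})$ a \emph{belief at $q_{-i}$} if
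\[
\E[u_i(b,\beta)]-\E[u_i(a,\beta)]\le\ell_q(a,b)
\]
for every action set $A_i$, every game $u$ with a solution of the form $q=q_i\times q_{-i}$, every $a\in\supp q_i$ and every $b\in A_i$. The set of beliefs is closed and convex, and it respects renaming.

\begin{lemma}\label{lm:belief}
There is a belief at every $q_{-i}$. If $\beta$ is a belief at $(q_j\times r_j)_{j\ne i}$, then its marginal on $A_{-i}$ is a belief at $q_{-i}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions $f=u_i(b,\cdot)-u_i(a,\cdot)-\ell_q(a,b)$ on $A_{-i}$ that arise in the definition. We claim that it is convex. Let $f^1,f^2$ come from $(u^k,q_i^k,a^k,b^k)$, $k=1,2$. Let $W^k$ be the game in which only $i$ moves, with payoff $w_i^{q^k}$; it is solved by $q_i^k$. After renaming, $u^1\otimes W^2$ and $W^1\otimes u^2$ have the same action sets, and both are solved by $(q_i^1\times q_i^2)\times q_{-i}$. The actions $(a^1,a^2)$ and $(b^1,b^2)$ produce $f^1$ in the first game and $f^2$ in the second. Consistency proves the claim.

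By Lemma~\ref{lm:prec}, no $f\in\mathcal F$ is strictly positive. Separating $\mathcal F$ from the open positive orthant gives a belief.

For the second statement, compose any game in the definition of a belief at $q_{-i}$ with $w^r$, where player $i$ has a single action in $r$. This changes neither her payoffs nor $\ell_q$.
\end{proof}

Action sets may be singletons in this lemma. In particular, the marginal of a belief on one opponent $j$ is a belief at $q_j$, in the setting where all other opponents have a single action.

\begin{lemma}\label{lm:unique}
Let $\lambda<\infty$. The belief $\beta_i(q_{-i})$ at $q_{-i}$ is unique and is continuous in $q_{-i}$. An admissible uncorrelated $q$ solves $u$ if and only if
\begin{equation}\label{eq:resp}
q_i(a)\propto\exp\big(\lambda\E[u_i(a,\beta_i(q_{-i}))]\big)\qquad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $a$ and $b$ shows that \eqref{eq:resp} is necessary, for any choice of belief. Now let $u_i$ be arbitrary and give each $j\ne i$ the payoff $w_j^q$. This game has an uncorrelated solution, in which the opponents play $q_{-i}$ by Lemma~\ref{lm:anchor}. Player $i$ then plays the logit response to every belief at $q_{-i}$. Since $u_i$ is arbitrary, the belief is unique. If $q^m_{-i}\to q_{-i}$ and $\beta_i(q_{-i}^m)\to\beta$, continuity of $S$ applied to these games shows that $\beta$ and $\beta_i(q_{-i})$ induce the same response for every $u_i$. Hence they are equal.

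Finally, suppose that \eqref{eq:resp} holds. Let $u^{(i)}$ give player $i$ the payoff $w_i^q+n(u_i-w_i^q)$ and each $j\ne i$ the payoff $w_j^q$. The expectation of $u_i-w_i^q$ under $\beta_i(q_{-i})$ is the same for all actions of $i$, so by the previous paragraph $q$ solves $u^{(i)}$. The average of these $n$ games is $u$, and consistency applies.
\end{proof}

\section{Proof of Theorem~\ref{th:temp}}\label{ap:temp}

We use de Finetti's theorem for partially exchangeable sequences \citep[\S3]{aldous}. Suppose that the joint law of finitely many infinite sequences of finite-valued random variables is invariant under finite permutations of each sequence separately. Then the empirical distribution of each sequence converges almost surely. Conditional on the limits, all the variables are independent, and each is distributed according to the limit of its sequence.

\begin{proposition}\label{pr:temp}
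If $\lambda<\infty$, there is $\nu$ such that the uncorrelated solutions of every game are exactly its $(\lambda,\nu)$-tempered equilibria.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:unique}, it suffices to identify $\beta_i$. Let $\mathcal Q$ be the countable set of full-support distributions on sets $\{0,\dots,k\}$ whose log-likelihood ratios are rational. Consider the triples $(j,q,m)$ with $j\ne i$, $q\in\mathcal Q$ and $m\in\mathbb N$. Given a finite set of triples, let each opponent $j$ play the product of the distributions $q$ in her triples. The belief of $i$ is a joint law for variables $X_{j,q,m}$ indexed by these triples. By Lemmas~\ref{lm:belief} and~\ref{lm:unique}, these laws are compatible, so they extend to a law of the whole array. By symmetry, it is invariant under permutations of $m$ for each $(j,q)$ separately. Let $P_{j,q}$ be the random limits given by de Finetti's theorem.

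Fix $j$. Let $c$ and $c'$ be tuples of outcomes of $q^1,\dots,q^L\in\mathcal Q$ with $\prod_lq^l(c_l)=\prod_lq^l(c'_l)$. Put $\pi(c)=\prod_lP_{j,q^l}(c_l)$. Take two disjoint blocks of variables of player $j$, each of type $(q^1,\dots,q^L)$. The outcomes $(c,c)$, $(c,c')$, $(c',c)$ and $(c',c')$ are equally likely under her strategy. By symmetry and uniqueness, they are equally likely under the belief. Hence $\E[(\pi(c)-\pi(c'))^2]=0$, and $\pi(c)=\pi(c')$ almost surely.

Let $b_x$ be the distribution on $\{0,1\}$ with $b_x(1)/b_x(0)=e^x$. Let $\gamma_j\in[-\infty,\infty]$ be the log-odds of $P_{j,b_1}$. If $q\in\mathcal Q$ and $\log(q(c)/q(c'))=k/L$ with integers $k\ge0$ and $L\ge1$, then $q(c)^Lb_1(0)^k=q(c')^Lb_1(1)^k$. Therefore, almost surely,
\[
P_{j,q}(c)^L\,P_{j,b_1}(0)^k=P_{j,q}(c')^L\,P_{j,b_1}(1)^k .
\]
When $\gamma_j$ is finite, this gives $P_{j,q}\propto q^{\gamma_j}$. In all cases, it gives $P_{j,b_x}(1)=\sigma(\gamma_jx)$ for rational $x>0$, where $\sigma(z)=1/(1+e^{-z})$. So the probability that $i$ assigns to action $1$ when $j$ plays $b_x$ is $\varphi(x)=\E[\sigma(\gamma_jx)]$ for such $x$.

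We claim that $\varphi(x)\to1$ as $x\to\infty$. Fine action $0$ of player $j$ by $x/\lambda$, so that she plays $b_x$. Give $i$ two actions, one paying $0$ and the other paying $1$ if $j$ plays $0$ and $0$ otherwise. The odds of the second action are $e^{\lambda(1-\varphi(x))}$. By continuity they tend to $1$, their value when action $0$ is removed. This proves the claim, and so $\gamma_j>0$ almost surely. Next, as $x\downarrow0$ we have $\varphi(x)\to\frac12+\frac12\Pr(\gamma_j=\infty)$. Since beliefs are continuous and $\varphi(0)=\frac12$, $\gamma_j$ is almost surely finite.

Let $\nu$ be the law of $(\gamma_j)_{j\ne i}$. By symmetry, it is exchangeable and independent of $i$. We have $\beta_i(q_{-i})=\int\prod_jq_j^{(\gamma_j)}\dd\nu$ when all $q_j\in\mathcal Q$, and by continuity in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:temp}]
If a strictly dominated action is played, then $\lambda<\infty$ by Lemma~\ref{lm:prec}, and Proposition~\ref{pr:temp} applies.

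Conversely, fix $\lambda$ and $\nu$. By dominated convergence, $\beta_i$ is continuous on the closed simplices, and it vanishes on actions that have probability zero. This gives existence by Brouwer's theorem. It also gives continuity, since heavily fined actions have vanishing probability. Bracketing follows from $(q\times r)^{(\gamma)}=q^{(\gamma)}\times r^{(\gamma)}$ and the additivity of payoffs. For fixed $q$, the equilibrium conditions are affine in $u$, which gives consistency. Symmetry and dominance-monotonicity are immediate.
\end{proof}

\section{Convexity and Correct Beliefs}\label{ap:correct}

From here on, $S$ is also convex.

\begin{proposition}\label{pr:logit}
If $\lambda<\infty$, the uncorrelated solutions of every game $G$ are exactly $\LQRE_\lambda(G)$.
\end{proposition}

\begin{proof}
Let $\bar\nu$ be the one-dimensional marginal of the measure $\nu$ of Proposition~\ref{pr:temp}. We must show that $\bar\nu=\delta_1$. Only players $1$ and $2$ move below, so each holds the belief $\beta(q)=\int q^{(\gamma)}\dd\bar\nu$ when the other plays $q$.

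The map $\beta$ is injective on full-support distributions. Indeed, for $q\ne r$,
\[
\langle\beta(q)-\beta(r),\log q-\log r\rangle=\int\frac1\gamma\big\langle q^{(\gamma)}-r^{(\gamma)},\log q^{(\gamma)}-\log r^{(\gamma)}\big\rangle\dd\bar\nu>0 .
\]
Distinct probability vectors are linearly independent. So if two admissible uncorrelated profiles differ in both players' strategies, we can choose payoffs for which both satisfy \eqref{eq:resp}. That is, the two profiles solve a common game.

\emph{Step 1: for every $f\colon A_2\to\R$, the level sets of $F(q)=\E_{\beta(q)}[f]$ in the open simplex are convex.} Suppose that $F(x)=F(y)=\alpha$ and that $F$ is not constant between $x$ and $y$. By the intermediate value theorem, there are $x'\ne y'$ inside this segment with $F(x')=F(y')=\alpha'\ne\alpha$. Let $m$ be the midpoint of $x'$ and $y'$, and let $d=y-x$. Give player $1$ two actions $a,b$, and put $e=(\frac12,\frac12)$ and $\xi=(-1,1)$. For small $\eta>0$, let $p=e\times m+\eta\,\xi\times d$. For any $s,s'>0$,
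\[
p=\frac{s'}{s+s'}\Big(e-\frac{\eta}{s'}\xi\Big)\times(m-sd)+\frac{s}{s+s'}\Big(e+\frac{\eta}{s}\xi\Big)\times(m+s'd).
\]
Thus $p$ is a mixture of two admissible uncorrelated profiles in which player $2$ plays $x$ and $y$. These profiles solve a common game $u$. By \eqref{eq:resp}, they still solve it after $t(f-\alpha)$ is added to the payoff of $b$, for any $t\in\R$. By convexity, so does $p$.

Likewise, using $x'$ and $y'$, there is a game $u'$ that $p$ solves after $-t(f-\alpha')$ is added to the payoff of $b$. By consistency, $p$ solves $\frac12(u+u')$ with the constant $\frac t2(\alpha'-\alpha)$ added to the payoff of $b$. Since $t$ is arbitrary, this contradicts Lemma~\ref{lm:prec}.

\emph{Step 2.} Let $A_2=\{0,1\}\times\mathbb Z_M$, and let $f$ be the indicator of $\{1\}\times\mathbb Z_M$. Fix $s\in(0,1)$ and a full-support $\zeta\in\Delta(\mathbb Z_M)$. For $k\in\mathbb Z_M$, let $q^k(0,z)=(1-s)\zeta(z)$ and $q^k(1,z)=s\zeta(z+k)$. Then for every $k$,
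\[
F(q^k)=\psi(s):=\int\frac{s^\gamma}{s^\gamma+(1-s)^\gamma}\dd\bar\nu .
\]
By Step 1, $F$ has the same value at the average of the $q^k$, which gives probability $s/M$ to each $(1,z)$. Letting $\zeta$ tend to a point mass yields
\[
\psi(s)=\int\frac{M^{1-\gamma}s^\gamma}{M^{1-\gamma}s^\gamma+(1-s)^\gamma}\dd\bar\nu .
\]
As $M\to\infty$, we get $\psi(s)=\bar\nu(\gamma<1)+s\,\bar\nu(\{1\})$. Since $\psi(0+)=0$ and $\psi(1-)=1$, it follows that $\bar\nu(\{1\})=1$.
\end{proof}

We turn to $\lambda=\infty$. The next lemma is stated for the beliefs of player $1$ about player $2$. By symmetry, it holds for every pair of players.

\begin{lemma}\label{lm:rare}
Let $\lambda=\infty$ and $\varepsilon\in(0,1)$. There is $\theta>0$ with the following property. For every distribution $q$ on a finite set $X$ and every $Y\subseteq X$ with $q(Y)<\theta$, there is a distribution $\rho$ on $\{0,1\}^2$ such that every belief at $q\times\rho$ gives probability at most $\varepsilon$ to $Y\times\{0,1\}^2$.
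\end{lemma}

\begin{proof}
Let $A_1=\{a,b\}$ and $A_2=\{x,y\}$, with $u_1(a,\cdot)=0$ and $u_1(b,\cdot)=\one_y-\varepsilon$.

\emph{Step 1: the only belief at $\delta_x$ is $\delta_x$.} Let the payoff of player $2$ be a fine on $y$, so that she plays $\delta_x$. When $y$ is removed, $b$ is strictly dominated and is not played. By continuity, $a$ is played with positive probability when the fine is large. So any belief at $\delta_x$ has $\beta(y)\le\varepsilon$. This argument applies to every $\varepsilon$, which proves the step.

\emph{Step 2.} Now let $u_2(a,y)=u_2(b,x)=1$ and $u_2=0$ otherwise. Call this game $G$, and let $r_1\times r_2$ be an uncorrelated solution. By Step 1, if one player is pure then the other plays her unique best response, and is also pure. But $G$ has no pure equilibrium. So both players mix, and we set $\theta=r_2(y)\in(0,1)$.

Let $Y'$ contain exactly half of the elements of a finite set $X'$, and let $q'(Y')=\theta$. We claim that every belief at $q'$ has $\beta(Y')\le\varepsilon$. Let $G'$ be the game in which player $2$ has action set $X'$, the elements of $Y'$ being copies of $y$ and the rest copies of $x$. Given $x'\notin Y'$ and $y'\in Y'$, identify $X'$ with $\{x,y\}\times Z$ so that $Y'=\{y\}\times Z$, $x'=(x,z)$ and $y'=(y,z)$ for some $z$. Then $G'$ is the composite of $G$ and a zero game, and the latter is solved by $\delta_z$. So $r_1\times((1-\theta)\delta_{x'}+\theta\delta_{y'})$ solves $G'$. Drawing $x'$ and $y'$ from the two conditionals of $q'$ and using convexity, we see that $r_1\times q'$ solves $G'$. Since $r_1(a)>0$, the claim follows.

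\emph{Step 3.} Given $q(Y)<\theta$, choose $\eta$ with $q(Y)+\eta\,q(Y^c)=\theta$. Under $\rho$, let the first bit be $1$ with probability $\eta$, and let the second bit be $0$. The set
\[
Y'=\big(Y\times\{00,10\}\big)\cup\big(Y^c\times\{10,01\}\big)
\]
contains half of $X\times\{0,1\}^2$ and has probability $\theta$. By Step 1 and Lemma~\ref{lm:belief}, any belief at $q\times\rho$ is certain that the second bit is $0$. Hence $\beta(Y\times\{0,1\}^2)\le\beta(Y')\le\varepsilon$.
\end{proof}

\begin{proposition}\label{pr:nash}
If $\lambda=\infty$, every uncorrelated solution is a Nash equilibrium.
\end{proposition}

\begin{proof}
It suffices to show that $q_{-i}$ is a belief at $q_{-i}$. Fix $\varepsilon$, and take $\theta$ from Lemma~\ref{lm:rare}. For $c_j\in A_j^N$, let $e(c_j)\in\Delta(A_j)$ be its empirical distribution, and let $Y_j=\{c_j:\|e(c_j)-q_j\|_1>\varepsilon\}$. For large $N$, we have $q_j^N(Y_j)<\theta$ for all $j\ne i$. Take $\rho_j$ from Lemma~\ref{lm:rare}, and let $\beta$ be a belief at $(q_j^N\times\rho_j)_{j\ne i}$. By Lemmas~\ref{lm:belief} and~\ref{lm:rare}, $\beta(c_j\in Y_j)\le\varepsilon$ for each $j$.

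Select one of the $N$ coordinates of each opponent. By Lemma~\ref{lm:belief}, the law of the selected coordinates under $\beta$ is a belief at $q_{-i}$. So is the average of these laws over all selections, which is $\E_\beta[\prod_je(c_j)]$. Its distance from $q_{-i}$ is at most $\sum_j\E_\beta\|e(c_j)-q_j\|_1\le3(n-1)\varepsilon$. The set of beliefs is closed, so it contains $q_{-i}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{ap:main}

Part (i) for $\lambda<\infty$ is Proposition~\ref{pr:logit}. For $\lambda=\infty$ it follows from part (ii). To prove (ii), assume that $\lambda=\infty$ or that $S$ permits free correlation. By Lemma~\ref{lm:anchor}, every admissible $p$ solves $w^p$. Define
\[
C(p)=\{v:\ p\text{ solves }w^p+tv\text{ for all }t\ge0\}.
\]
By consistency, $C(p)$ is a convex cone.

\begin{lemma}\label{lm:cone}
Let $p\in\Delta(A)$ be admissible.
\begin{enumerate}
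\item[(a)] If $p^m$ solves $u^m$, $p^m\to p$, $t_m\to\infty$ and $u^m/t_m\to v$, then $v\in C(p)$. In particular, $v\in C(p)$ if $v^m\in C(p^m)$ and $(p^m,v^m)\to(p,v)$.
\item[(b)] Let $\lambda<\infty$, $Z=\prod_iZ_i$ and $z\in Z$. View a game $v$ on $A$ also as a game on $A\times Z$. If admissible $\hat p^m\in\Delta(A\times Z)$ converge to $p\times\delta_z$ and $v\in C(\hat p^m)$, then $v\in C(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $t\ge0$. By consistency, for large $m$, $p^m$ solves $(1-t/t_m)w^{p^m}+(t/t_m)u^m$. These games converge to $w^p+tv$. For the second claim, take $u^m=w^{p^m}+mv^m$ and $t_m=m$.

(b) The payoff $w_i^{\hat p^m}$ converges to $w_i^p$ on $A_i\times\{z_i\}$ and to $-\infty$ elsewhere. Apply continuity to the games $w^{\hat p^m}+tv$.
\end{proof}

We use the following \emph{signals}. Given a finite set $K$, an element $z\in K$ and $\eta\in(0,\frac12)$, let
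\[
\rho^k=(1-2\eta)\delta_z+\eta\,\unif+\eta\,\delta_k\in\Delta(K),\qquad k\in K.
\]
These distributions have full support, form a basis of $\R^K$, and tend to $\delta_z$ as $\eta\to0$. Let $h_k\colon K\to\R$ be the dual basis, so that $\E_{\rho^l}[h_k]=\one_{k=l}$. Then $\sum_kh_k\equiv1$.

\begin{lemma}\label{lm:glue}
Let $\lambda<\infty$. If an admissible $p$ is a convex combination $\sum_{k\in K}\alpha_kq^k$ of Nash equilibria of $v$, then $v\in C(p)$.
\end{lemma}

\begin{proof}
For an uncorrelated $q$, let $R_i(a,q)=\max_b\E[v_i(b,q_{-i})]-\E[v_i(a,q_{-i})]$. Define full-support profiles $q^{k,t}$ by
\[
q_i^{k,t}(a)\propto q_i^k(a)+\exp\big(-\sqrt t-\lambda tR_i(a,q^k)\big).
\]
Since $R_i(\cdot,q^k)$ vanishes on the support of $q_i^k$, as $t\to\infty$ we have $q^{k,t}\to q^k$ and $\frac1{\lambda t}\log q_i^{k,t}(a)\to-R_i(a,q^k)$.

Let each player also choose a signal $s_i\in K$. With player indices taken modulo $n$, put
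\begin{align*}
d_i^{k,t}(a_i,s_i)&=\tfrac1\lambda\log\big(q_i^{k,t}(a_i)\rho^k(s_i)\big)+tR_i(a_i,q^{k,t}),\\
u_i^t(a,s)&=tv_i(a)+\sum_kh_k(s_{i+1})\,d_i^{k,t}(a_i,s_i).
\end{align*}
If each opponent $j$ plays $q_j^{k,t}\times\rho^k$, the expected payoff of $(a_i,s_i)$ equals $\frac1\lambda\log(q_i^{k,t}(a_i)\rho^k(s_i))$ plus a constant. So for each $k$, the profile $(q_j^{k,t}\times\rho^k)_j$ is a logit equilibrium of $u^t$. By Proposition~\ref{pr:logit} and convexity, the mixture of these profiles with weights $\alpha_k$ solves $u^t$.

Since $d_i^{k,t}/t\to0$, we have $u^t/t\to v$. By Lemma~\ref{lm:cone}(a), $v\in C(\hat p)$, where $\hat p=\sum_k\alpha_k\prod_j(q_j^k\times\rho^k)$ is admissible. Let $\eta\to0$ and apply Lemma~\ref{lm:cone}(b).
\end{proof}

For $g\colon A\to\R$, let $[g]$ be the game in which player $1$ has payoff $g$ and all others have payoff zero. Call a Nash equilibrium of a game \emph{isolable} if it is the limit of the unique Nash equilibria of a sequence of games that converges to that game.

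\begin{lemma}\label{lm:decomp}
Let $\mu\in\Delta(A_{-1})$ have full support, and let $a$ be a best response to $\mu$ under $v_1$. Then $v_1$ is a finite sum of functions $g$ for which $\delta_a\times\mu$ is a convex combination of isolable equilibria of $[g]$.
\end{lemma}

\begin{proof}
Every pure equilibrium of a game $[g]$ is isolable: give each player a small bonus for her equilibrium action.

Write $v_1(b,\cdot)-v_1(a,\cdot)=f_b-r_b$, where $r_b\ge0$ is a constant and $\E_\mu[f_b]=0$. Let $g_0(b,c)=v_1(a,c)-r_b$. Under $g_0$, action $a$ is a best response to every pure profile, so $g_0$ has the required property.

Call $x,y\in A_{-1}$ adjacent if they differ in the action of exactly one player. The resulting graph is connected. So each $f_b$ is a nonnegative combination of the functions $\one_x/\mu(x)-\one_y/\mu(y)$ with $x,y$ adjacent. It remains to treat a function $g$ that equals a positive multiple of such a function in one row $b\ne a$ and vanishes in all other rows.

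Decompose $\mu$ into $\bar\mu=\mu(\cdot\,|\{x,y\})$ and point masses off $\{x,y\}$. Together with $a$, the point masses give pure equilibria of $[g]$. To isolate $\delta_a\times\bar\mu$, let $j$ be the player for whom $x_j\ne y_j$, and perturb $[g]$ as follows. Each player $l\ne1,j$ receives $\eta$ for playing $x_l$. Player $1$ loses $\eta$ for playing outside $\{a,b\}$, and player $j$ loses $\eta$ for playing outside $\{x_j,y_j\}$. Player $j$ receives $\eta^2$ at $(a,x_j)$ and $\eta$ at $(b,y_j)$. After strictly dominated actions are deleted, a $2\times2$ game with cyclic best responses remains. In its unique equilibrium, the opponents of player $1$ play $\bar\mu$, and she plays $b$ with odds $\eta$. Let $\eta\to0$.
\end{proof}

\begin{proposition}\label{pr:lower}
$\LCE_\lambda(G)\subseteq S(G)$ for every game $G$.
\end{proposition}

\begin{proof}
Let $p\in\LCE_\lambda(A,u)$. Then $p$ is admissible and is a correlated equilibrium of $v=u-w^p$. We show that $v\in C(p)$. Since $C(p)$ is a convex cone, by symmetry it suffices to show that $[v_1]\in C(p)$. Write $\mu_a=p(\cdot|a)$ for $a\in\supp p_1$, so that $a$ is a best response to $\mu_a$ under $v_1$.

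We may assume that each $\mu_a$ has full support. Indeed, replace $\mu_a$ by $(1-\eta)\mu_a+\eta\,\unif$, and $v_1(b,c)$ by $v_1(b,c)-\eta\E[v_1(b,\unif)]$. This multiplies all conditional expected payoffs by $1-\eta$, and Lemma~\ref{lm:cone}(a) lets us send $\eta$ to zero. Let $\mathcal G_a$ be the collection of functions that Lemma~\ref{lm:decomp} provides for $a$ and $\mu_a$.

Suppose that $\lambda=\infty$. A game with a unique Nash equilibrium is solved by it, by Proposition~\ref{pr:nash} and because $S$ permits independence. By continuity, isolable equilibria are solutions. They remain isolable when the game is rescaled. By convexity, $[g]\in C(\delta_a\times\mu_a)$ for each $g\in\mathcal G_a$, and summing gives $[v_1]\in C(\delta_a\times\mu_a)$. So each $\delta_a\times\mu_a$ solves $t[v_1]$ for all $t\ge0$, and so does their mixture $p$.

Suppose that $\lambda<\infty$. Let player $2$ also choose a signal $s\in K=A_1$, and let
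\[
\hat p=\sum_ap_1(a)\,\delta_a\times\mu_a\times\rho^a .
\]
Fix $a$ and $g\in\mathcal G_a$, and consider the game $[h_a(s)g]$. Since $\E_{\rho^a}[h_a]=1$, the distribution $\delta_a\times\mu_a\times\rho^a$ is a mixture of Nash equilibria of this game. For $a'\ne a$ we have $\E_{\rho^{a'}}[h_a]=0$, so $\delta_{a'}\times\delta_c\times\rho^{a'}$ is a Nash equilibrium for every $c$. Thus $\hat p$ is a mixture of Nash equilibria, and $[h_ag]\in C(\hat p)$ by Lemma~\ref{lm:glue}. Summing over $g\in\mathcal G_a$ and over $a$ gives $[v_1]\in C(\hat p)$, because $\sum_ah_a\equiv1$. Let $\eta\to0$ and apply Lemma~\ref{lm:cone}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
To complete (ii), let $p$ solve $u$. We verify \eqref{eq:lce} for player $1$, with $a\in\supp p_1$ and $b\in A_1$. Let $f=u_1(b,\cdot)-u_1(a,\cdot)$, let $\bar f$ be its expectation under $p(\cdot|a)$, and write $\ell=\ell_p(a,b)$.

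Give each player an additional bit $s_i$, and let $\zeta$ be uniform on $\{(0,\dots,0),(1,\dots,1)\}$. The game $w^\zeta$ is constant and is solved by $\zeta$. So $P=p\times\zeta$ solves $u\otimes w^\zeta$. On the opponents' actions, define
\[
g(c,s_{-1})=\bar f-f(c)+(\max f-\min f)\,s_2 .
\]
Under $P$, the expectation of $g$ is zero conditional on $(a,0)$. It is nonnegative conditional on $(b,1)$, if that action is played. For an action $x$ of player $1$, let $v_1(x,\cdot)=g$ if $x=(b,1)$, or if $x$ is played and $\E_P[g|x]>0$. Let $v_1(x,\cdot)=0$ otherwise. Then $P$ is a correlated equilibrium of $[v_1]$. By Proposition~\ref{pr:lower}, it solves $w^P+[v_1]$.

By consistency, $P$ solves the average of $u\otimes w^\zeta$ and $w^P+[v_1]$. In this game, the payoff of $(b,1)$ exceeds that of $(a,0)$ by $\frac12(f+\ell+g)$, which is everywhere at least $\frac12(\bar f+\ell)$. Since $\ell_P((a,0),(b,1))=\ell$, Lemma~\ref{lm:prec} gives $\frac12(\bar f+\ell)\le\ell$. Hence $\bar f\le\ell$, which is \eqref{eq:lce}.

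It remains to check that $\LCE_\lambda$ satisfies the axioms. Symmetry and dominance-monotonicity are immediate. Convexity follows from Proposition~\ref{pr:basic}, as does the existence of uncorrelated solutions, since Nash equilibria and LQRE exist. The inequalities \eqref{eq:lce} add up across the components of a composite game, which gives bracketing. They are affine in $u$, which gives consistency. In games without interaction they involve only marginals, which gives free correlation.

For continuity, apply \eqref{eq:lce} with $a\notin B_i$ and $b\in B_i$. If $p_i^m(a)>0$, then $\kappa_i^m(a)-O(1)\le\ell_{p^m}(a,b)$, and this forces $p_i^m(a)\to0$. For $a,b\in B_i$ the fines do not enter. After multiplication by $p_i^m(a)$, these inequalities pass to the limit by upper semicontinuity.
\end{proof}

\end{document}
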